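\documentclass{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\sel}{\mathrm{Sel}^{(2)}}
\newcommand{\selfake}{\mathrm{Sel}_\mathrm{fake}^{(2)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\kbar}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Two-covers of hyperelliptic curves via conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bruin and Stoll that the fake
$2$-Selmer set of a hyperelliptic curve classifies its everywhere locally
solvable two-covers, up to the hyperelliptic involution. The only global
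arithmetic input is the local-to-global principle for conics. The proof needs no
Jacobians, divisor classes, Brauer groups or Galois cohomology.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about finding equations for the two-covers of a hyperelliptic curve
$C:y^2=f(x)$ over a number field $k$. Let $\theta$ be the class of $x$ in the
algebra $A=k[x]/(f(x))$. For suitable $\delta\in A^*$, the equation
$$x-\theta=\delta u^2,$$
read modulo scalars, defines a two-cover $D_\delta$ of $C$. Bruin and Stoll
\cite{BS} give an algorithm that lists the $D_\delta$ with points everywhere
locally. They also prove that the list misses nothing: every two-cover with
points everywhere locally is of this form \cite[Theorem~3.4]{BS}.

Their proof maps the cover to projective space using the divisor class of the
pull-back of a Weierstrass point. For this they need that, on a curve with points
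everywhere locally, rational divisor classes come from rational divisors. That
fact rests on an obstruction map from divisor classes to the Brauer group
$\Br(k)$ and on the Albert--Brauer--Hasse--Noether theorem. Creutz
\cite{Cr1} extends the approach to cyclic covers of $\PP^1$. The same covers can
also be described by generalized Jacobians, see \cite{BGW,Cr2}, and there too the
obstruction lies in $\Br(k)$.

We show that the local-to-global principle for conics is enough. Given a
two-cover $D$ with points everywhere locally, we try to solve
$x-\theta=\delta u^2$ directly, with $\delta$ constant and $u$ a function on $D$.
There are three steps.
\begin{enumerate}
\item There is a solution over some finite Galois extension of $k$.
\item A solution descends along an extension of odd degree: take its norm.
\item A solution descends along a quadratic extension if a certain conic has a
rational point. It has one, because $D$ maps to it.
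\end{enumerate}
Sylow's theorem then gives a solution over $k$, and $u$ is itself the isomorphism
$D\to D_\delta$.

The pattern of reducing to extensions of prime degree through a Sylow subgroup is
borrowed from Brauer, Hasse and Noether \cite{BHN}, who applied it to central
simple algebras; see \cite[Section~4.2]{Roq}. Step~(3) ends with the usual formula
for Hilbert's Theorem~90. Our contribution is the observation that the reduction
can be carried out on the equation itself, in a few lines, so that no obstruction
class has to be constructed. We have not found this argument in the literature.

Section~\ref{sec:def} fixes notation. In Section~\ref{sec:geom} we give short
proofs of the known facts about two-covers that we need, so that we rely on no
result from \cite{BS}. The main argument is Proposition~\ref{prop:main} in
Section~\ref{sec:conics}. In Section~\ref{sec:thm} we deduce the theorem of Bruin
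and Stoll, see Theorem~\ref{thm:main}.

\section{Definition of the Selmer sets}\label{sec:def}

We follow the conventions of \cite[Sections~2 and~3]{BS}. Let $k$ be a number
field and let $C$ be the complete non-singular curve with affine model $y^2=f(x)$.
Here $f\in k[x]$ is square-free of even degree $n=2g+2$, with leading coefficient
$f_n$ and roots $\theta_1,\ldots,\theta_n\in\kbar$. (A change of coordinate on the
$x$-line makes the degree even.) We write $\iota(x,y)=(x,-y)$.

\begin{definition}
A \emph{two-cover} of $C$ is an unramified cover $\phi:D\to C$ over $k$, with $D$
complete, non-singular and absolutely irreducible, that becomes Galois with group
$(\ZZ/2\ZZ)^{n-2}$ over $\kbar$. The set $\sel(C/k)$ consists of the
$k$-isomorphism classes of two-covers with $D(k_v)\neq\emptyset$ for every place
$v$ of $k$. It carries the involution $\iota^*:\phi\mapsto\iota\circ\phi$.
\end{definition}

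We regard $x$ and $y$ as functions on $D$. Since $x$ determines $y$ up to sign, two
covers of $C$ agree modulo $\iota^*$ exactly when they are $k$-isomorphic as covers
of the $x$-line.

Let $A=k[\theta]=k[x]/(f(x))$. For a field $K\supset k$ we put
$A_K=A\otimes_kK$, write $N:A_K\to K$ for the norm, and define
$$T(K)=A_K^*/K^*.$$
The basis $1,\theta,\ldots,\theta^{n-1}$ makes the group $T(K)$ a subset of
$\PP^{n-1}(K)$. In particular $T(K)\subset T(L)$ if $K\subset L$. If $L/K$ is
Galois, then $T(K)$ is the set of invariants in $T(L)$, as one sees by scaling a
coordinate to $1$. If $K\supset\kbar$, then substituting
$\theta_1,\ldots,\theta_n$ for $\theta$ identifies $A_K$ with $K^n$, and we speak of
the \emph{components} of an element of $A_K$.

We put
$$H_K=\{\delta\in T(K)/T(K)^2: N(\delta)\in f_nK^{*2}\}$$
and define $\mu:C(K)\to H_K$ by
\begin{equation}\label{eq:mu}
\mu(P)=\begin{cases}
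x_0-\theta&\text{if $P=(x_0,y_0)$ with $y_0\neq0$,}\\
x_0-\theta+\tilde f(\theta)&\text{if $P=(x_0,0)$ and $f(x)=(x-x_0)\tilde f(x)$,}\\
1&\text{if $x(P)=\infty$.}
\end{cases}
\end{equation}
The \emph{fake $2$-Selmer set} $\selfake(C/k)$ consists of the $\delta\in H_k$
whose image in $H_{k_v}$ lies in $\mu(C(k_v))$ for every place $v$.

For $\delta\in A^*$ and $u=\sum u_i\theta^i$, write
$\delta u^2=\sum_{i=0}^{n-1}Q_i(u)\theta^i$. Let $D_\delta\subset\PP^{n-1}$ be
given by $Q_2=\cdots=Q_{n-1}=0$, and put $x=-Q_0/Q_1$. On $D_\delta$ we have
$\delta u^2=-Q_1\cdot(x-\theta)$. Hence, for $x_0\in K$ with $f(x_0)\neq0$, the
points of $D_\delta(K)$ above $x_0$ are the solutions $u\in T(K)$ of
\begin{equation}\label{eq:points}
x_0-\theta=\delta u^2\quad\text{in }T(K).
\end{equation}
If $f_nN(\delta)=e^2$ with $e\in k$, then taking norms shows that
$$\phi_{\delta,\pm}(u)=\bigl(x(u),\ \pm e\,N(u)/Q_1(u)^{n/2}\bigr)$$
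defines two rational maps $D_\delta\to C$.

\section{Geometric description of two-covers}\label{sec:geom}

The results of this section are known. Compare \cite{Br,BF} and
\cite[Section~3]{BS}, and see \cite[Section~3.2]{Mou} for the superelliptic
analogues of Lemmas~\ref{lem:model} and~\ref{lem:local}. We begin with step~(1)
of the introduction.

\begin{lemma}\label{lem:square}
If $D\to C$ is a two-cover, then $x-\theta$ is a square in $T(\kbar(D))$.
\end{lemma}

\begin{proof}
By Kummer theory, the classes in $\kbar(C)^*/\kbar(C)^{*2}$ that become squares in
$\kbar(D)$ form a group $\Delta$ of order $2^{n-2}$. Let $w$ represent one of them.
As the cover is unramified, $w$ has even order at every point of $C$. Its norm
$ww^\iota$ therefore has even order at every point of $\PP^1$, so $ww^\iota=r^2$
with $r\in\kbar(x)$. We choose the sign of $r$ so that $w+r\neq0$. The identity
$$(w+r)^2=w\,(w+w^\iota+2r)$$
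shows that the class of $w$ contains an element of $\kbar(x)^*$, and hence a monic
square-free polynomial $p(x)$. Since $p$ has even order everywhere on $C$, it
divides $f$ and has even degree.

There are $2^{n-1}$ such polynomials, and $p$ and $f/(f_np)$ give the same class.
So they give at most $2^{n-2}$ classes, and $\Delta$ must contain all of these.
Thus every component $(x-\theta_1)(x-\theta_i)$ of $(x-\theta_1)(x-\theta)$ is a
square in $\kbar(D)$.
\end{proof}

In the next two lemmas, $\delta\in A^*$ represents an element of $H_k$.

\begin{lemma}\label{lem:model}
The maps $\phi_{\delta,\pm}:D_\delta\to C$ are two-covers.
\end{lemma}

\begin{proof}
We work over $\kbar$ and use the components $z_1,\ldots,z_n$ of $\sqrt\delta\,u$ as
coordinates. Then $D_\delta$ is obtained by eliminating $Q_0,Q_1$ from the equations
$z_i^2=Q_0+\theta_iQ_1$. At a given point at most one $z_i$ vanishes, so we may
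number the roots such that $z_2\cdots z_n\neq0$ there. In the chart $z_2=1$ the
equations take the form
$$z_j^2=a_jz_1^2+b_j\qquad(j=3,\ldots,n).$$
Differentiating with respect to $z_3,\ldots,z_n$ shows that, near our point,
$D_\delta$ is a non-singular curve on which the function $z_1$ is unramified. Since
$z_1^2=(x-\theta_1)/(x-\theta_2)$, the map $x:D_\delta\to\PP^1$ is finite, with
ramification index $2$ at the points above the roots of $f$ and $1$ elsewhere.

Its generic fibre arises from $\kbar(x)$ by adjoining square roots of
$(x-\theta_i)/(x-\theta_1)$ for $i=2,\ldots,n$. These functions are independent
modulo squares, as their zeros show. So $D_\delta$ is irreducible and Galois over
$\PP^1$ with group $(\ZZ/2\ZZ)^{n-1}$. The maps $\phi_{\delta,\pm}$ are therefore
morphisms, Galois with group $(\ZZ/2\ZZ)^{n-2}$. They are unramified because $C$ and
$D_\delta$ have the same ramification indices over $\PP^1$.
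\end{proof}

\begin{lemma}\label{lem:local}
As a cover of the $x$-line, $D_\delta$ depends only on the class of $\delta$ in
$H_k$. It has points everywhere locally if and only if this class lies in
$\selfake(C/k)$.
\end{lemma}

\begin{proof}
For $c\in k^*$ and $a\in A^*$, the map $u\mapsto au$ is an isomorphism
$D_{ca^2\delta}\to D_\delta$ that preserves $x$. The same holds over $k_v$.

Suppose that $\delta$ has the class $\mu(P)$ for some $P\in C(k_v)$. Over $k_v$ we
may then take $\delta$ to be the element listed in \eqref{eq:mu}. In the first and
third cases, $u=1$ is a point of $D_\delta(k_v)$. In the second case
$u=1-\tilde f(\theta)/\tilde f(x_0)$ is one, since comparing components gives
$\delta u^2=x_0-\theta$.

Conversely, if $D_\delta(k_v)$ is non-empty, then it is infinite by the implicit
function theorem. So it contains a point $u$ with $x(u)\neq\infty$ and
$f(x(u))\neq0$. By \eqref{eq:points}, the class of $\delta$ over $k_v$ is
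$\mu(\phi_{\delta,+}(u))$.
\end{proof}

\section{Reducing to conics}\label{sec:conics}

We use the following classical theorem, due to Legendre for the rational numbers.

\begin{theorem}[Hasse, see {\cite[Theorem~66:1]{OM}}]\label{thm:conic}
Let $K$ be a number field and let $c,d\in K^*$. If the conic $X^2-dY^2=cZ^2$ in
$\PP^2$ has a point over every completion of $K$, then it has a point over $K$.
\end{theorem}

Such a conic is then isomorphic to $\PP^1$, so it has infinitely many $K$-points.

In the rest of this section, $D$ is any complete, non-singular, absolutely
irreducible curve over $k$.

\begin{lemma}\label{lem:const}
Let $k\subset K\subset\kbar$ and $w\in T(K(D))$. If $w^2\in T(K)$, then $w\in T(K)$.
\end{lemma}

\begin{proof}
The ratios of the components of $w$ are functions in $\kbar(D)$ with constant
squares, so they are constant. Thus $w$ is a constant map $D\to\PP^{n-1}$. It is
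defined over $K$, and hence so is its value.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that $D$ has points everywhere locally and that $h\in T(k(D))$ is a square
in $T(\kbar(D))$. Then $h=\delta u^2$ with $\delta\in T(k)$ and $u\in T(k(D))$.
\end{prop}

\begin{proof}
Call a finite extension $L$ of $k$ \emph{good} if $h=\delta u^2$ for some
$\delta\in T(L)$ and $u\in T(L(D))$. By hypothesis, some finite Galois extension of
$k$ is good. It is a tower of quadratic extensions over the fixed field of a Sylow
$2$-subgroup of its Galois group, and this fixed field has odd degree over $k$. So
it suffices to show that if $L$ is good and $k\subset K\subset L$ with $[L:K]$ odd or
equal to $2$, then $K$ is good. Write $h=\delta u^2$ over $L$.

First suppose that $[L:K]=2m+1$. The norm from $A_{L(D)}$ to $A_{K(D)}$ induces a
homomorphism $\nu:T(L(D))\to T(K(D))$ that maps $T(L)$ to $T(K)$. Since
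$\nu(h)=h^{2m+1}$, we get
$$h=\nu(\delta)\,\bigl(\nu(u)/h^m\bigr)^2,$$
so $K$ is good.

Now suppose that $L=K(\sqrt d)$ is quadratic over $K$, with conjugation $\sigma$.
From $h^\sigma=h$ we get $(u/u^\sigma)^2=\delta^\sigma/\delta$, so
$u/u^\sigma\in T(L)$ by Lemma~\ref{lem:const}. If $\tilde u\in A_{L(D)}^*$
represents $u$, this means that
$$a=\lambda\,\tilde u/\tilde u^\sigma
\qquad\text{for some $a\in A_L^*$ and $\lambda\in L(D)^*$.}$$
Multiplying by the conjugate equation gives $aa^\sigma=\lambda\lambda^\sigma$. The
left side lies in $A_K$ and the right side in $K(D)^*$, so both equal a constant
$c\in K^*$. Write $\lambda=\lambda_0+\lambda_1\sqrt d$ with
$\lambda_0,\lambda_1\in K(D)$. As $D$ is a non-singular curve,
$(\lambda_0:\lambda_1:1)$ defines a $K$-morphism from $D$ to the conic
$$X^2-dY^2=cZ^2.$$
Every completion of $K$ contains a completion of $k$, so this conic inherits points
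everywhere locally from $D$. By Theorem~\ref{thm:conic}, there are infinitely many
$s\in L$ with $ss^\sigma=c$. Since $N(s+a)$ is a monic polynomial in $s$, we can
choose one for which $t=s+a$ lies in $A_L^*$. Then
$$at^\sigma=as^\sigma+c=s^\sigma t,$$
so $t/t^\sigma=a=u/u^\sigma$ in $T(L)$. Hence $u/t\in T(L(D))$ is fixed by $\sigma$.
The equation
$$h=(\delta t^2)\,(u/t)^2$$
shows that $\delta t^2\in T(L)$ is fixed as well, and so $K$ is good.
\end{proof}

\section{Classifying the everywhere locally solvable two-covers}\label{sec:thm}

\begin{theorem}[Bruin--Stoll {\cite[Theorem~3.4]{BS}}]\label{thm:main}
Every two-cover $\phi:D\to C$ with points everywhere locally is isomorphic to
$\phi_{\delta,+}$ or $\phi_{\delta,-}$ for some $\delta\in\selfake(C/k)$. Moreover,
$\delta\mapsto\phi_{\delta,\pm}$ is a bijection
$$\selfake(C/k)\longrightarrow\sel(C/k)/\langle\iota^*\rangle.$$
\end{theorem}

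\begin{proof}
By Lemma~\ref{lem:square} and Proposition~\ref{prop:main}, we have
$x-\theta=\delta u^2$ in $T(k(D))$ for some $\delta\in A^*$ and $u\in T(k(D))$.
Since $f_nN(x-\theta)=y^2$ and $n$ is even, $f_nN(\delta)$ is a square in $k(D)$,
and hence in $k$. So $\delta$ represents an element of $H_k$.

By \eqref{eq:points}, $u$ defines a morphism $D\to D_\delta$ that preserves $x$.
Both curves are two-covers, by Lemma~\ref{lem:model}, so both have degree $2^{n-1}$
over the $x$-line. Therefore $u$ is an isomorphism, and
$\phi=\phi_{\delta,\pm}\circ u$ for one of the signs. Lemma~\ref{lem:local} now
gives $\delta\in\selfake(C/k)$.

The map in the statement is well defined by Lemmas~\ref{lem:model}
and~\ref{lem:local}, and we have just seen that it is surjective. If $D$ is
isomorphic over the $x$-line to both $D_\delta$ and $D_{\delta'}$, then the two
isomorphisms give $u,u'\in T(k(D))$ with $\delta u^2=x-\theta=\delta'u'^2$. By
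Lemma~\ref{lem:const} we have $u'/u\in T(k)$, so $\delta=\delta'$ in $H_k$. This
proves injectivity.
\end{proof}

We close with two remarks, which the proof does not use.

\begin{remark}
The argument is valid for $n=2$, where $C$ is its own two-cover. For
$f=c(x^2-d)$, Theorem~\ref{thm:main} says that if $C$ has points everywhere locally,
then $H_k\neq\emptyset$, that is, $c$ is of the form $X^2-dY^2$ over $k$. This is
Theorem~\ref{thm:conic}. So the arithmetic result that we quote is exactly the
genus~$0$ case of the result that we prove.
\end{remark}

\begin{remark}
If one grants Galois cohomology and the injectivity of
$\Br(k)\to\prod_v\Br(k_v)$, then Proposition~\ref{prop:main} can also be seen as
follows. Write $h=z^2$ with $z\in T(\kbar(D))$. By Lemma~\ref{lem:const},
$\sigma\mapsto z^\sigma/z$ is a cocycle of $\Gal(\kbar/k)$ with values in
$T(\kbar)$. Evaluating $z$ at a sufficiently general point of $D(k_v)$ shows that it
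is a coboundary over $k_v$. Hilbert's Theorem~90 for $A$ embeds $H^1(k,T(\kbar))$ in
$\Br(k)$, so $z^\sigma/z=t^\sigma/t$ for some $t\in T(\kbar)$. Now take $\delta=t^2$
and $u=z/t$. Compare \cite{PS}, where $\Br(k)$ plays the corresponding role in
descent on the Jacobian.
\end{remark}

\end{document}
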